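\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\newcommand{\ov}{\overline}
\newcommand{\lm}{\lambda}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\bn}{\mathbf n}
\newcommand{\bmm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\bw}{\mathbf w}
\newcommand{\bl}{\mathbf l}
\newcommand{\bz}{\mathbf 0}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Koszul complexes and joint reductions]{Local cohomology of multi-Rees algebras and joint reduction number zero: a short proof by Koszul complexes}
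\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Key words: multi-Rees algebra, local cohomology, Koszul complex, strict complete reduction, good joint reduction, normal Hilbert coefficients.}

\begin{abstract}
Masuti, Puthenpurakal and Verma proved a finiteness theorem for local cohomology of extended multi-Rees algebras. In dimension $3$ they deduced a length formula and a criterion for normal joint reduction number zero in terms of the coefficients $\ov e_3$. We give short proofs of these results, based on the exact sequence for the Koszul complex of a product. The formula and the criterion are obtained for admissible filtrations in Cohen--Macaulay local rings of any positive dimension, and without the original hypothesis that a good complete reduction exists.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give elementary proofs of the main results of Masuti, Puthenpurakal and Verma \cite{MPV} on joint reductions and local cohomology. The starting point is a theorem of Rees \cite{Rees81}. In a two-dimensional analytically unramified Cohen--Macaulay local ring with infinite residue field, two $\m$-primary ideals $I,J$ have normal joint reduction number zero exactly when $\ov e_2(IJ)=\ov e_2(I)+\ov e_2(J)$. Masuti and Verma \cite{MV} identified $\ov e_2(I)+\ov e_2(J)-\ov e_2(IJ)$ as the length of a component of a local cohomology module, and D'Cruz and Masuti \cite{DM} treated ordinary powers in dimension two. The three-dimensional analogue was derived in \cite{MPV} from a finiteness theorem valid in all dimensions. Later, Sarkar and Verma \cite{SV} bounded joint reduction numbers in any dimension under vanishing hypotheses on local cohomology.

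We first fix notation. Throughout, $(R,\m)$ is a Cohen--Macaulay local ring of dimension $d\ge1$, the ideals $I_1,\dots,I_d$ are $\m$-primary, and $\lm$ denotes length over $R$. Let $\be_1,\dots,\be_d$ be the standard basis of $\ZZ^d$. Put $\be_A=\sum_{i\in A}\be_i$ for $A\subseteq[d]=\{1,\dots,d\}$, and $\be=\be_{[d]}$. Vectors are compared coordinatewise, $|\bn|=n_1+\dots+n_d$, and $\bn\gg\bz$ means that all coordinates are large. Write $\mathbf I^{\bn}=I_1^{n_1}\cdots I_d^{n_d}$, where $I_i^n=R$ for $n\le0$.

Let $\F=\{\F(\bn)\}_{\bn\in\ZZ^d}$ be an \emph{$\mathbf I$-admissible filtration}. This is a decreasing family of ideals with $\mathbf I^{\bn}\subseteq\F(\bn)$ and $\F(\bmm)\F(\bn)\subseteq\F(\bmm+\bn)$ whose extended Rees algebra
\[
M=\bigoplus_{\bn\in\ZZ^d}\F(\bn)\mathbf t^{\bn}
\]
is a finite module over $\bigoplus_{\bn\in\ZZ^d}\mathbf I^{\bn}\mathbf t^{\bn}$. In particular $M$ is a Noetherian ring. If this module is generated in degrees $\le h\be$, then
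\begin{equation}\label{stable}
\F(\bn+\be_i)=I_i\F(\bn)\quad\text{whenever } n_i\ge h.
\end{equation}
So for $A\ne\emptyset$ the filtration $\F_A=\{\F(k\be_A)\}_k$ is stable with respect to $\prod_{i\in A}I_i$, and for large $k$ the length $\lm(R/\F(k\be_A))$ is given by its Hilbert--Samuel polynomial
\[
P_A(k)=\sum_{i=0}^d(-1)^ie_i(\F_A)\binom{k+d-1-i}{d-i}.
\]
Note that $P_A(0)=(-1)^de_d(\F_A)$. When $R$ is analytically unramified, the filtration $\{\ov{\mathbf I^{\bn}}\}$ of integral closures is admissible. This is a standard consequence of \cite{Rees61}; see also \cite[Section 1]{SV}. For this filtration $e_d(\F_A)$ is the normal Hilbert coefficient $\ov e_d(\prod_{i\in A}I_i)$.

Joint and complete reductions are due to Rees \cite{Rees84}. We use them in the form given in \cite{MPV}. For elements $a_i\in I_i$ put
\[
f_i=a_it_i,\qquad \I=(f_1,\dots,f_d)M,\qquad
Q(\bn)=[M/\I]_{\bn}=\frac{\F(\bn)}{\sum_{i=1}^da_i\F(\bn-\be_i)}.
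\]
The sequence $(a_1,\dots,a_d)$ is a \emph{joint reduction} of $\F$ if $Q(\bn)=0$ for $\bn\gg\bz$. The \emph{joint reduction number is zero} with respect to it if $Q(\bn)=0$ for all $\bn\ge\be$. A joint reduction is \emph{good} if
\[
(a_i:i\in A)\cap\F(\bn)=\sum_{i\in A}a_i\F(\bn-\be_i)
\quad\text{for all }A\subsetneq[d]\text{ and }\bn\ge\be_A.
\]
Next take a $d\times d$ matrix $(x_{ij})$ with $x_{ij}\in I_i$, and put $y_j=\prod_ix_{ij}$. It is a \emph{complete reduction} of $\F$ if $\F(\bn+\be)=(y_1,\dots,y_d)\F(\bn)$ for $\bn\gg\bz$. Its diagonal is then a joint reduction. It is \emph{strict} if moreover
\[
(y_1,\dots,y_j)\cap\F(\bn)=(y_1,\dots,y_j)\F(\bn-\be)
\quad\text{for }1\le j<d\text{ and }\bn\ge j\be.
\]
For a joint or complete reduction, the elements $a_1,\dots,a_d$, respectively $y_1,\dots,y_d$, generate an $\m$-primary ideal. Hence they form a regular sequence in any order, and each $Q(\bn)$ has finite length.

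In Section 2 we prove the Finiteness Theorem \cite[Theorem 1.1]{MPV}.

\begin{theorem}\label{A}
Let $(a_1,\dots,a_d)$ be a joint reduction of $\F$.
\begin{enumerate}
\item $[H^p_{\I}(M)]_{\bn}=0$ for all $p$ and all $\bn\gg\bz$.
\item If $a_i=x_{ii}$ for a strict complete reduction $(x_{ij})$ of $\F$, then $\lm([H^d_{\I}(M)]_{\bn})<\infty$ for all $\bn\ge\bz$.
\end{enumerate}
\end{theorem}

The length formula is proved in Section 3.

\begin{theorem}\label{B}
Let $(a_1,\dots,a_d)$ be a good joint reduction of $\F$. Then
\[
\lm([H^d_{\I}(M)]_{\bz})=\sum_{\bn\ge\be}\lm(Q(\bn))
=\sum_{\emptyset\ne A\subseteq[d]}(-1)^{|A|-1}e_d(\F_A).
\]
\end{theorem}

The equality of the outer terms is \cite[Theorem 1.3]{MPV} in the case where $d=3$, $\F$ is the integral closure filtration, and $\F$ also has a good complete reduction (a strengthening of a strict one). Because of the middle term, the criterion for joint reduction number zero \cite[Theorem 1.4]{MPV} follows at once; see Section 4. We do not revisit the existence results or the applications to monomial ideals in \cite{MPV}.

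The proof in \cite{MPV} has three stages, and each is replaced here by a shorter argument.
\begin{itemize}
\item There, finiteness comes from results of \cite{JV} on local cohomology with support in the irrelevant ideal, followed by two nested descending inductions. Here it comes from the fact that $a_jt_j$ divides $y_j\mathbf t^{\be}$.
\item There, the length is found from the homology of a trigraded Kirby--Mehran complex, Rees's theorem on mixed multiplicities, and a comparison of the coefficients of Hilbert polynomials in one, two and three variables. Here an argument in dimension one shows that a certain polynomial in one variable is constant, and we evaluate it at $0$.
\item There, the criterion needs several further inductions. Here it says that a sum of lengths vanishes only when every term does.
\end{itemize}

The tools are classical. Lemmas \ref{product} and \ref{factor} are graded forms of the usual facts about products in regular sequences, and Lemma \ref{VV} is in the spirit of Valabrega and Valla \cite{VV}. Koszul complexes of joint reductions were used by Kirby and Rees \cite{KR}. As in \cite{MV,MPV}, we compute local cohomology as a limit of Koszul cohomology. The Euler characteristic in Proposition \ref{euler} is that of a complex of the kind used in \cite{KM,HM}; for $d=2$ it appears in \cite{MV,DM}, and for $d=3$ in \cite{MPV}. For $d=2$, a link between finite length and the vanishing of $Q(\bn)$ when one coordinate is large was found in \cite{DM}.

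\section{Finiteness of the components of local cohomology}

In this section we study how Koszul cohomology in degrees $\bn\ge\bz$ behaves under products, and we deduce Theorem \ref{A}.

\subsection{Preliminaries}
All sequences below consist of homogeneous elements of $M$ with degrees in $\NN^d$. For $u$ of degree $\bw$, let $\K(u)$ be the complex $M\xrightarrow{u}M(\bw)$, placed in cohomological degrees $0$ and $1$. For $g=(g_1,\dots,g_r)$ put $\K(g)=\K(g_1)\otimes_M\dots\otimes_M\K(g_r)$, and let $H^p(g)$ be its cohomology. Up to isomorphism these do not depend on the order of the $g_j$. If $\deg g_j=\bw_j$, then
\begin{equation}\label{top}
H^r(g)_{\bn}=[M/(g)]_{\bn+\bw_1+\dots+\bw_r}.
\end{equation}
Write $g^k=(g_1^k,\dots,g_r^k)$. There is a chain map $(1,v)\colon\K(u)\to\K(uv)$, equal to the identity in degree $0$ and to multiplication by $v$ in degree $1$. These maps make the $\K(g^k)$ into a direct system whose limit is the \v Cech complex, so that \cite[Theorem 5.2.9]{BS}
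\begin{equation}\label{limit}
[H^p_{(g)}(M)]_{\bn}=\varinjlim_kH^p(g^k)_{\bn}.
\end{equation}
We call $g=(g_1,\dots,g_r)$ \emph{acyclic} if $H^p(g)_{\bn}=0$ for all $p<r$ and all $\bn\ge\bz$.

\begin{lemma}\label{product}
Let $\deg u=\bw$. For every $v$, every sequence $g$ and every $\bn$ there is an exact sequence
\[
\cdots\to H^{p-1}(v,g)_{\bn+\bw}\to H^p(u,g)_{\bn}\xrightarrow{(1,v)}H^p(uv,g)_{\bn}\to H^p(v,g)_{\bn+\bw}\to\cdots.
\]
\end{lemma}

\begin{proof}
There is an exact sequence of complexes of free $M$-modules
\[
0\to\K(u)\to\K(uv)\oplus\K(1)(\bw)\to\K(v)(\bw)\to0.
\]
In degree $0$ the maps are $x\mapsto(x,ux)$ and $(x,y)\mapsto ux-y$. In degree $1$ they are $x\mapsto(vx,x)$ and $(x,y)\mapsto x-vy$. Tensor with $\K(g)$ and take cohomology, noting that $\K(1)\otimes\K(g)$ is exact.
\end{proof}

\begin{lemma}\label{factor}
Let $\deg u=\bw$ and let $g$ have $d-1$ terms. Then $(uv,g)$ is acyclic if and only if both $(u,g)$ and $(v,g)$ are. In that case the following sequence is exact for all $\bn\ge\bz$:
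\[
0\to H^d(u,g)_{\bn}\xrightarrow{(1,v)}H^d(uv,g)_{\bn}\to H^d(v,g)_{\bn+\bw}\to0.
\]
\end{lemma}

\begin{proof}
Suppose $(uv,g)$ is acyclic. We show by induction on $p<d$ that $H^p(u,g)$ and $H^p(v,g)$ vanish in all degrees $\bn\ge\bz$. This is trivial for $p<0$. If it holds for $p-1$, then $H^p(u,g)_{\bn}$ lies between two zero terms in Lemma \ref{product}. So does $H^p(v,g)_{\bn}$, after exchanging $u$ and $v$. The converse and the short exact sequence are read off from Lemma \ref{product}.
\end{proof}

\begin{corollary}\label{sum}
Let $g=(g_1,\dots,g_d)$ be acyclic, with $\deg g_j=\bw_j$. Then $g^k$ is acyclic for all $k\ge1$, and for $\bn\ge\bz$ we have, in $\NN\cup\{\infty\}$,
\[
\lm([H^d_{(g)}(M)]_{\bn})=\lim_{k\to\infty}\lm(H^d(g^k)_{\bn})
=\sum_{\bl\in\NN^d}\lm\bigl(H^d(g)_{\bn+l_1\bw_1+\dots+l_d\bw_d}\bigr).
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{factor} with $u=g_i^{k_i-1}$ and $v=g_i$, and induct on $k_1+\dots+k_d$. This shows that $(g_1^{k_1},\dots,g_d^{k_d})$ is acyclic for all $k_j\ge1$, and that $\lm(H^d(g_1^{k_1},\dots,g_d^{k_d})_{\bn})$ is the part of the displayed sum in which $l_j<k_j$ for all $j$. This gives the second equality. The same lemma shows that the maps in \eqref{limit} are injective for $p=d$, which gives the first.
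\end{proof}

\begin{lemma}\label{VV}
Let $g_j=z_j\mathbf t^{\bw_j}\in M$, where $z_1,\dots,z_d$ is a regular sequence in $R$. Suppose that
\[
(z_1,\dots,z_j)\cap\F(\bn)=\sum_{i\le j}z_i\F(\bn-\bw_i)
\quad\text{for }1\le j<d\text{ and }\bn\ge\bw_1+\dots+\bw_j.
\]
Then $(g_1,\dots,g_d)$ is acyclic.
\end{lemma}

\begin{proof}
The empty sequence is acyclic. Suppose that $g'=(g_1,\dots,g_j)$ is acyclic, where $0\le j<d$. For $p\le j$ and $\bn\ge\bz$ consider the usual Koszul exact sequence
\[
H^{p-1}(g')_{\bn+\bw_{j+1}}\to H^p(g',g_{j+1})_{\bn}\to H^p(g')_{\bn}\xrightarrow{\pm g_{j+1}}H^p(g')_{\bn+\bw_{j+1}}.
\]
The first term is zero, and so is the third if $p<j$. If $p=j$, then \eqref{top} and the hypothesis identify the last two terms with submodules of $R/(z_1,\dots,z_j)$, on which $z_{j+1}$ is injective. In both cases the second term is zero.
\end{proof}

\subsection{The finiteness theorem}
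From now on $f=(f_1,\dots,f_d)$.

\begin{proof}[Proof of Theorem \ref{A}]
(1) Each $H^p(f)$ is a finitely generated graded module over $M/\I$, and $M/\I$ vanishes in degrees $\bn\gg\bz$. So there is an $\bmm$ with $H^p(f)_{\bn}=0$ for all $p$ and all $\bn\ge\bmm$. By Lemma \ref{product} and induction on $k_1+\dots+k_d$, the same $\bmm$ works for every $(f_1^{k_1},\dots,f_d^{k_d})$. Now apply \eqref{limit}.

(2) Put $\theta_j=y_j\mathbf t^{\be}$. The sequence $\theta$ is acyclic by Lemma \ref{VV}, and hence so is $\theta^k$. In $M$ we have $\theta_j=f_j\prod_{i\ne j}(x_{ij}t_i)$, so $f_j^k$ divides $\theta_j^k$. Applying Lemma \ref{factor} once in each position, we find that $f^k$ is acyclic and that $H^d(f^k)_{\bn}$ embeds in $H^d(\theta^k)_{\bn}$, for all $k\ge1$ and $\bn\ge\bz$. Corollary \ref{sum}, applied to $f$ and to $\theta$, now gives
\[
\lm([H^d_{\I}(M)]_{\bn})\le\sum_{\bl\in\NN^d}
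\lm\left(\frac{\F(\bn+(|\bl|+d)\be)}{(y_1,\dots,y_d)\F(\bn+(|\bl|+d-1)\be)}\right).
\]
Every term is finite. The terms with $|\bl|$ large are zero, since $(x_{ij})$ is a complete reduction.
\end{proof}

\section{Computation of the length in degree zero}

In this section $(a_1,\dots,a_d)$ is a good joint reduction of $\F$, so $f$ is acyclic by Lemma \ref{VV}. We do not use Theorem \ref{A}. By definition $Q(\bn)$ vanishes when all coordinates of $\bn$ are large. The next lemma shows that one large coordinate is enough, and this is why no complete reduction is needed.

\begin{lemma}\label{one}
$Q(\bn)=0$ for all but finitely many $\bn\ge\be$.
\end{lemma}

\begin{proof}
Fix $i$. It suffices to show that $Q(\bn)=0$ for all $\bn\ge\be$ with $n_i$ above some constant. Put $a=a_i$, $I=I_i$, $\mathfrak b=(a_j:j\ne i)$ and $S=R/\mathfrak b$. Then $a$ is a nonzerodivisor on $S$.

Choose $\bmm$ with $Q(\bmm+\be_i)=0$ and put $L=\F(\bmm)S$. Then $IL\subseteq\F(\bmm+\be_i)S=aL$, and $L$ contains some power $a^q$. Hence $a^qI^kS\subseteq a^kS$ for all $k$. The ascending chain of submodules $a^{-k}I^kS$ of $S[1/a]$ therefore lies in the Noetherian module $a^{-q}S$, and it stabilizes. Thus $I^{r+1}\subseteq aI^r+\mathfrak b$ for some $r$.

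Let $\bn\ge\be$ with $n_i>h+r$. By \eqref{stable},
\[
\F(\bn)=I^{r+1}\F(\bn-(r+1)\be_i)\subseteq a\F(\bn-\be_i)+\mathfrak b.
\]
So $\F(\bn)=a\F(\bn-\be_i)+(\mathfrak b\cap\F(\bn))$. As the joint reduction is good, this says that $Q(\bn)=0$.
\end{proof}

\begin{proposition}\label{euler}
For all $k\ge1$,
\[
\lm(H^d(f^k)_{\bz})=k^d\,\lm(R/(a_1,\dots,a_d))
-\sum_{\emptyset\ne A\subseteq[d]}(-1)^{d-|A|}\lm(R/\F(k\be_A)).
\]
\end{proposition}

\begin{proof}
The complex $\K(f^k)_{\bz}$ has $p$th term $\bigoplus_{|A|=p}\F(k\be_A)$. It is a subcomplex of the Koszul cochain complex of $a_1^k,\dots,a_d^k$ over $R$. Both complexes have cohomology only in degree $d$: the first by Corollary \ref{sum}, the second because $a_1^k,\dots,a_d^k$ is a regular sequence. For the second, this cohomology has length
\[
\lm(R/(a_1^k,\dots,a_d^k))=k^d\lm(R/(a_1,\dots,a_d)).
\]
The quotient complex has terms $\bigoplus_{|A|=p}R/\F(k\be_A)$, all of finite length, and $\F(\bz)=R$. The formula follows from additivity of the Euler characteristic.
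\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{top} we have $H^d(f)_{\bl}=Q(\bl+\be)$. So Corollary \ref{sum} gives
\[
\lm([H^d_{\I}(M)]_{\bz})=\lim_{k\to\infty}\lm(H^d(f^k)_{\bz})=\sum_{\bn\ge\be}\lm(Q(\bn)).
\]
By Lemma \ref{one} this is a finite number $N$. By Proposition \ref{euler},
\[
N=k^d\,\lm(R/(a_1,\dots,a_d))-\sum_{\emptyset\ne A\subseteq[d]}(-1)^{d-|A|}P_A(k)
\]
for all large $k$. This is therefore an identity of polynomials in $k$. Setting $k=0$ gives $N=\sum_{A\ne\emptyset}(-1)^{|A|-1}e_d(\F_A)$.
\end{proof}

\section{Characterization of joint reduction number zero}

We can now read off the analogue of Rees's theorem in dimension $d$.

\begin{theorem}\label{C}
For a good joint reduction $(a_1,\dots,a_d)$ of $\F$, the following are equivalent:
\begin{enumerate}
\item $[H^d_{\I}(M)]_{\bz}=0$;
\item $\F$ has joint reduction number zero with respect to $(a_1,\dots,a_d)$;
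\item $\sum_{\emptyset\ne A\subseteq[d]}(-1)^{|A|-1}e_d(\F_A)=0$.
\end{enumerate}
If they hold for one good joint reduction, then they hold for all.
\end{theorem}

\begin{proof}
The three conditions state the vanishing of the three equal numbers in Theorem \ref{B}. Condition (3) does not involve the $a_i$.
\end{proof}

Taking $d=3$ and $\F(r,s,t)=\ov{I^rJ^sK^t}$ in Theorems \ref{B} and \ref{C} gives \cite[Theorems 1.3 and 1.4]{MPV}, with the hypothesis on complete reductions removed.

\begin{corollary}
Let $R$ be an analytically unramified Cohen--Macaulay local ring of dimension $3$, and let $I,J,K$ be $\m$-primary ideals. Let $M$ be the extended Rees algebra of $\{\ov{I^rJ^sK^t}\}$, and let $(a,b,c)$ be a good joint reduction of this filtration. Then $[H^3_{(at_1,bt_2,ct_3)}(M)]_{(0,0,0)}$ has length
\[
\ov e_3(IJK)-\ov e_3(IJ)-\ov e_3(IK)-\ov e_3(JK)+\ov e_3(I)+\ov e_3(J)+\ov e_3(K).
\]
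This number is zero if and only if
\[
\ov{I^rJ^sK^t}=a\,\ov{I^{r-1}J^sK^t}+b\,\ov{I^rJ^{s-1}K^t}+c\,\ov{I^rJ^sK^{t-1}}
\quad\text{for all }r,s,t\ge1.
\]
\end{corollary}

\begin{remark}
Suppose that $I_1=\dots=I_d=I$ and $\F(\bn)=\mathbf I^{\bn}$. Since $e_d(I^j)=e_d(I)$ for $j\ge1$, the second equality in Theorem \ref{B} becomes
\[
e_d(I)=\sum_{s\ge d}\binom{s-1}{d-1}\lm\bigl(I^s/(a_1,\dots,a_d)I^{s-1}\bigr).
\]
This is Huckaba's formula \cite{Huckaba} for ideals whose associated graded ring has depth at least $d-1$. Theorem \ref{B} may be viewed as a multigraded version of it.
\end{remark}

\begin{example}
The following example, taken from \cite{DM} and \cite[Example 2.9]{MPV}, shows that acyclicity of $f$ cannot replace goodness in Theorem \ref{B}. Let $R$ be the power series ring in $x,y$ over a field. Take $\F(r,s)=(x^2,y^2)^r\m^{2s}$ and $(a_1,a_2)=(x^2,y^2)$. Then $\F(r,s)=\m^{2r+2s}$ for $r\ge0$ and $s\ge1$, and $(x^2)\cap\F(r,s)=x^2\F(r-1,s)$ for $r\ge1$ and $s\ge0$. So $(a_1,a_2)$ is a joint reduction, and $f$ is acyclic by Lemma \ref{VV}. But $xy^{2r+1}$ is nonzero in $Q(r,1)$ for every $r\ge1$. By Corollary \ref{sum}, $[H^2_{\I}(M)]_{\bz}$ has infinite length.
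\end{example}

\end{document}
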